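# Critical Fitness and Avalanche Exponent of the Bak-Sneppen Model on Directed and Undirected Scale-Free Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical fitness and the avalanche size distribution of the Bak-Sneppen model on the Barabási-Albert network with $N$ nodes and $m\ge2$ links per new node. With randomly directed links, we prove that $f_c(N)\log N\to2\log\frac{m+1}{m-1}$. With undirected links the critical fitness is $N^{-1/4+o(1)}$, so the law $1/\log N$ inferred from simulations fails there. For both networks we obtain the asymptotic tail of the avalanche size, including its amplitude and logarithmic correction. The avalanche exponent is $\tau=2$, rather than the fitted value $1.80$ or the mean-field value $3/2$. Directing the links preserves $\tau$, but changes the scale of the threshold and the correction to the power law.

## 1. Introduction

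The Bak-Sneppen (BS) model [1] is a standard example of self-organized criticality. The least fit species and its neighbors repeatedly receive new random fitnesses. A threshold $f_c$ emerges, and the bursts of activity below it have a size distribution $P(s)\sim s^{-\tau}$ [2]. Meester and Znamenski [3] developed a rigorous description of these avalanches. Gillett, Meester and Nuyens [4] compared them with branching processes and site percolation. Hénard [5] recently established the stationary picture on $\mathbb Z^d$.

On the Barabási-Albert scale-free network (SFN) [6], the results known to us are numerical or of mean-field type. Moreno and Vazquez [7] found $f_c\sim1/\log N$ and $\tau$ near $3/2$. Lee and Kim [8] observed two scaling regimes. Masuda, Goh and Kahng [9] derived $f_c=1/(1+\langle k^2\rangle/\langle k\rangle)$ from a rate equation, and noted that it does not fit simulations on a fixed network. Lee, Hong and Lee [10] also simulated the randomly directed network (DSFN). They reported $f_c\sim1/\log N$ and $\tau=1.80(3)$ for both networks, and concluded that the two form one universality class.

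In this article we derive both quantities rigorously for the actual dynamics on a fixed network. Several ingredients have precedents.

- The count of paths follows Bollobás and Riordan [11]. The ratio $(m-1)/(m+1)$ occurs in Riordan's estimate of the giant percolation cluster [12]; see also [13].
- A threshold of order $k_{\max}^{-1/2}$ is familiar from epidemic models [14].
- Subcritical clusters in power-law graphs are known to be governed by one hub [15].
- Our diagram estimates are modeled on the tree-graph bounds of [16].

In Section 2 we define the model and find the critical fitness. In Section 3 we find the avalanche distribution. Section 4 contains the conclusions.

## 2. Bak-Sneppen model on scale-free networks

### 2.1. The model and its critical fitness

Fix $m\ge2$. We use the sequential Barabási-Albert network on $\{1,\dots,N\}$. Node 2 is joined to node 1 by $m$ links. Each later node sends $m$ links, one at a time, to older nodes chosen with probability proportional to their current degree. Multiple links are allowed. The DSFN is obtained by giving every link an independent fair direction.

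Let $A_{uv}$ count the links from $u$ to $v$, where a link of the SFN counts in both directions, and put $B=I+A$. A *walk* follows the matrix $B$, so it may pause and revisit nodes. A *path* is a self-avoiding walk. The number of steps of $\gamma$ is $|\gamma|$.

The fitnesses start independent and uniform on $[0,1]$. At step $k$, the node $u$ with the least fitness $f_{\min}(k)$ is *selected*. Then $u$ and all $v$ with $A_{uv}>0$ are *refreshed* with new uniform values.

An *$f$-avalanche from $r$* starts with all fitnesses above $f$, selects $r$ by force, and runs until all fitnesses again exceed $f$. Its size $S$ is the number of selections. Its *range* is the set of refreshed nodes.

In [10] the critical fitness is the point where the histogram of $f_{\min}$ drops to zero. Accordingly we define
$$f_c(N)=\max_{T\le k<2T}f_{\min}(k),\qquad\text{where } T/N\to\infty,\quad\log T\le N^{o(1)}.$$
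A finite window is needed on the DSFN. Among two or more nodes without incoming links, the largest fitness can never decrease. Put
$$\theta=\frac12\log\frac{m+1}{m-1},\qquad F(z)=\frac1{\cosh z-m\sinh z}=\frac{\sinh\theta}{\sinh(\theta-z)},$$
and let $\sigma=1$ on the SFN and $\sigma=1/2$ on the DSFN.

**Theorem 1.** *For every such choice of $T$, in probability as $N\to\infty$,*
$$f_c(N)\log N\to4\theta\quad\text{on the DSFN},\qquad\frac{\log f_c(N)}{\log N}\to-\frac14\quad\text{on the SFN}.$$

For $m=3$, the case simulated in [10], the constant is $4\theta=2\log2$.

We write $P_G$ and $E_G$ for probability and expectation given the network, and $P$ and $E$ when the network is averaged too. "With high probability" (w.h.p.) means with probability tending to one.

### 2.2. Comparison with percolation and branching

We use the scale $t=-\log(1-f)$, on which new fitnesses are exponential with mean one. In *site percolation*, nodes are open independently with probability $f$. In the *branching process*, a particle at $u$ has independent Poisson numbers of children at the nodes $v$, with means $tB_{uv}$. Its mean occupation numbers are sums of the weights $t^{|\xi|}$ of walks $\xi$.

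Parts (a) and (b) below are versions of the comparisons in [4]. Part (c) uses the self-similar construction of [3].

**Lemma 1.** *The following hold on any finite network.*

*(a) An avalanche can be coupled with site percolation so that every open node in its range is selected.*

*(b) $S$ is stochastically at most the total number of particles in the branching process started at $r$. From any configuration, the mean time until all fitnesses exceed $f$ is at most the total weight of all walks.*

*(c) Suppose that, for each $u$ in a set $U$, the avalanche of level $t_0$ from $u$ has range containing $U$ with probability at least $\rho$. Then, with probability at least $1-e^{-2k}$, the first $2^k$ minima of the full process are at most $t_0+8k/(\rho|U|)$.*

*Proof.* Avalanches end almost surely, since $N$ successive steps that create no value below $t$ force termination.

(a) Let the *floor* of a refreshed node be the largest minimum selected since its last refresh, or zero if there is none. Given the past minima and their locations, the excesses over the floors are independent exponentials.

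We may therefore realize the excess at $v$ as the distance from a pointer to the next point of a unit Poisson process attached to $v$. The pointer starts at zero and advances whenever the floor rises, by the same amount. A refresh resets the floor but leaves the pointer in place. By lack of memory, this gives the correct law of the avalanche.

Call $v$ open if its first Poisson point lies below $t$. The pointer is never below the floor. So an open node in the range that has not been selected has fitness below $t$, and the avalanche cannot end.

(b) A refresh creates a value below $t$ with probability $f$, which is the probability that a Poisson variable of mean $t$ is positive. Match each such value with a particle. Overwriting values only removes matched particles. For the second claim, start with one particle at every node.

(c) When an avalanche of level $y$ ends, the fitnesses in its range are independent and equal to $y$ plus an exponential. As the level is raised, each node of the current range therefore starts new, independent avalanches at rate one. The full process has the same description, with every node in the range from the start.

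Put $t_j=t_0+4j/(\rho|U|)$. We claim that an avalanche from $u\in U$ of level at least $t_j$ has size at least $2^j$ with probability at least $\rho/2$. This is clear for $j=0$. Assume it for $j$. With probability at least $\rho$, the range at level $t_j$ contains $U$. In that case the number of avalanches of size at least $2^j$ started in $U$ between levels $t_j$ and $t_{j+1}$ dominates a Poisson variable of mean 2. That variable is at least 2 with probability $1-3e^{-2}>1/2$, which proves the claim.

In the full process, the number of avalanches of size at least $2^k$ started between $t_k$ and $t_{2k}$ thus dominates a Poisson variable of mean $2k$. One such avalanche suffices. ∎

The branching process also dominates site percolation. Explore it, and call $v$ open if the first particle able to give birth at $v$ does so along one fixed link. This remains valid when particles and paths are both stopped outside a given set.

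### 2.3. Counting paths

We use the following representation [17, Theorem 2.1]. Let $\psi_1=1$, and let $\psi_j\sim\mathrm{Beta}(m,(2j-3)m)$, $j\ge2$, be independent. Given $\psi$, all links are independent, and each link sent by $v$ goes to $u<v$ with probability $\psi_u\prod_{u<j<v}(1-\psi_j)$.

From now on $P_G$ conditions on $\psi$ too. The variables $\chi_i=2mi\psi_i$ converge in law and in all moments, as $i\to\infty$, to a Gamma variable $\chi$ with $E\chi=m$ and $E\chi^2=m(m+1)$. Beta integrals also give
$$E(1-\psi_j)^{-1}=1+\frac1{2j}+O(j^{-2}),\qquad E\psi_j^{-1}=O(j).\tag{1}$$

A *pattern* is a set of links with prescribed endpoints and prescribed ranks among the $m$ links of their senders. Links with the same sender have distinct ranks. Write $(m)_a=m(m+1)\cdots(m+a-1)$.

**Lemma 2.** *Let $H$ be a pattern with $h$ links and degrees at most $D$, in which node $v$ receives $a_v$ links from younger nodes. Then*
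$$P(H\subset G)=\prod_v(m)_{a_v}\prod_{uv\in H}\frac1{2m\sqrt{uv}}\;\exp\Big(O_D\Big(\sum_{v\in H}\min(1,h/v)\Big)\Big).\tag{2}$$
*For a node $i\ge2$ of $H$, the same formula gives $E[\chi_i;H\subset G]$ if $(m)_{a_i}$ is replaced by $(m)_{a_i+1}$.*

*If all senders exceed $n$, the formula also holds given $\psi_1,\dots,\psi_n$, with three changes. The first product runs over $v>n$. The error factor is $e^{O_D(h^2/n)}$. A link from $v$ to $u\le n$ contributes $\omega_u/\sqrt v$, where $\omega_u=\sqrt n\,\psi_u\prod_{u<j\le n}(1-\psi_j)$.*

*Proof.* Let $c_j\le\min(h,Dj)$ count the links passing strictly over $j$. Then $P(H\subset G)=\prod_jE\,\psi_j^{a_j}(1-\psi_j)^{c_j}$. For $j\ge2$ the factor equals
$$(m)_{a_j}\prod_{l<a_j}\frac1{2m(j-1)+c_j+l}\;\prod_{l<c_j}\Big(1-\frac m{2m(j-1)+l}\Big),$$
with $l$ starting at zero. The first product is $(2mj)^{-a_j}e^{O(a_j\min(1,h/j))}$. The second is $\exp(-c_j/2j+O(c_j^2/j^2))$. The node $j=1$ affects only a bounded factor.

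Through the terms $-c_j/2j$, each link $u<v$ collects $\sqrt{u/v}\,e^{O(1/u)}$. If $u_e$ is the older end of the link $e$, then
$$\sum_j\frac{c_j^2}{j^2}\le\sum_{e,e'}\frac1{\max(u_e,u_{e'})}\le2\sum_e\min(D,h/u_e).$$
This proves (2). The variants follow by raising $a_i$ by one, or by averaging only over $j>n$. ∎

Applied to stars, (2) gives $E\deg(v)^k\le C_k(N/v)^{k/2}$ for every $k$. Hence the largest degree $\Delta$ in $V=(n_0,N]$ is w.h.p. at most $N^{o(1)}\sqrt{N/(n_0+1)}$.

On the SFN, write $A=L+L^{\mathsf T}$, where $L$ records the links by sender. Restricted to $V$, the matrix $L$ has row sums at most $m$ and column sums at most $\Delta$. So the restriction of $B$ to $V$ satisfies, w.h.p.,
$$\|B_V\|_{2\to2}\le1+2\sqrt{m\Delta}\le N^{o(1)}\big(N/(n_0+1)\big)^{1/4}.\tag{3}$$

Now sum (2) over ranks. Up to the error factor, the mean number of paths with node sequence $v_0,\dots,v_\ell$ is
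$$m\,(\sigma/2)^\ell\,W(v_0,\dots,v_\ell)\prod_{j=1}^\ell(v_{j-1}v_j)^{-1/2}.\tag{4}$$
Here $W$ is a product over the interior nodes. The factor is $m+1$ at a local minimum of the sequence, $m-1$ at a local maximum, and $m$ otherwise. Changing the endpoints changes $W$ by a bounded factor.

Let $w_k=\sum_\pi W(0,\pi,\infty)$, summed over the permutations $\pi$ of $k$ letters. Then
$$\sum_{k\ge0}w_k\frac{z^k}{k!}=F(z),\qquad\frac{w_k}{k!}\asymp\theta^{-k}.\tag{5}$$
This is a case of the classical enumeration of permutations by peaks [18]. To verify it, let $\tilde F$ be the series in (5), and let $Q$ be the analogous series for nonempty permutations with weights $W(0,\pi,0)$. Splitting at the smallest letter gives
$$Q'=(m-1)+2mQ+(m+1)Q^2,\qquad\tilde F'=J\tilde F,\quad\text{where }J=m+(m+1)Q.$$
Thus $J'=J^2-1$, and so $(1/\tilde F)''=1/\tilde F$. The initial values give $\tilde F=F$. The only pole of $F$ of least modulus is the simple pole $\theta$, which gives the second claim.

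A *diagram* is a fixed finite directed multigraph whose vertices are placed at distinct nodes. A *realization* replaces each line $x\to y$ by a nontrivial path from $x$ to $y$, or by a cycle if $x=y$. These pieces have no common links, and their interiors avoid each other and the placed vertices.

**Lemma 3.** *Let $q=\sigma\lambda=O(1/\log N)$ and $V=(n_0,N]$. Suppose that, for some fixed $\eta>0$,*
$$q\log\frac N{n_0+1}\le2\theta-\eta.\tag{6}$$
*Give each realization with interior nodes in $V$ the weight $\lambda^{\text{number of links}}$. The expected total weight is at most $C\prod_{x\to y}q/\sqrt{xy}$. The same holds with an extra factor $\chi_i$ at a placed vertex.*

*Proof.* Fix the lengths of the lines, with total $h$, and a small $\epsilon>0$. The nodes below $\epsilon h$ or above $h/\epsilon$ contribute at most $3\epsilon h$ to the sum in (2). So the error factor is at most $e^{C\epsilon h}$, times a constant for each node in $[\epsilon h,h/\epsilon]$.

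Absorb these constants into the weights $1/v$ of the interior nodes. The weights then sum to at most $\Lambda=\log(N/(n_0+1))+O_\epsilon(1)$. Since $W$ depends only on relative order, a line with $k$ interior nodes contributes at most
$$\frac{Cq}{\sqrt{xy}}\,\frac{w_k}{k!}\Big(\frac{q\Lambda}2\Big)^ke^{C\epsilon k}.$$
By (5) and (6), this is geometrically summable in $k$ when $\epsilon$ is small. ∎

We write $b_v=q\sqrt{N/v}$. A possibly trivial line at $v$, summed over its other end, costs at most $C(1+b_v)$.

To pass from paths to walks, let $g$ be the maximum over $u\in V$ of the total weight of closed walks at $u$ inside $V$, including the trivial one. Cutting a walk at successive last visits writes it as a path $\gamma$ with a closed walk attached at each node. For walks that stay in $V$, except possibly at an endpoint visited only once, this gives
$$\text{total weight of the walks that reduce to }\gamma\ \le\ g\,(gt)^{|\gamma|}.\tag{7}$$

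**Lemma 4.** *On the DSFN, if $\lambda=t$ satisfies the hypotheses of Lemma 3, then $g\to1$ in probability.*

*Proof.* Take $\epsilon$ so small that Lemma 3 applies to $(1+\epsilon)^2t$, and put $t'=(1+\epsilon)t$. Give each directed cycle $\zeta$ in $V$ the weight $t'^{|\zeta|}$, counting a pause as a cycle of length one. Let $N_1=e^{\sqrt{\log N}}$. The other cycles fall into three classes.

- Cycles longer than $\ell$ have expected total weight at most $(1+\epsilon)^{-\ell}\sum_uCq/u\le C(1+\epsilon)^{-\ell}$.
- Cycles meeting $[1,N_1]$ have expected total weight $O(q\log N_1)=o(1)$.
- The remaining cycles are w.h.p. disjoint. Indeed, two that meet form a graph with at most $2\ell$ links, all degrees at least 2, and some degree at least 3. By (2), the expected number of such graphs above $N_1$ is $O((\log N)^{2\ell}N_1^{-1/2})$.

Letting $N\to\infty$ and then $\ell\to\infty$, we find that w.h.p. $\max_u\sum_{\zeta\ni u}t'^{|\zeta|}\le\epsilon$.

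Let $g_k$ be defined as $g$, using only walks of length at most $k$. Remove the first step of a nontrivial closed walk and decompose the rest as in (7). This gives
$$g_{k+1}\le1+\max_u\sum_{\zeta\ni u}(tg_k)^{|\zeta|}.$$
By induction, $g_k\le1+\epsilon$ for every $k$. ∎

**Lemma 5.** *On the DSFN, let $f=a/\log N$ with $a>4\theta$. There is $c>0$ such that w.h.p. every ordered pair of distinct nodes $u,v\le N^c$ is joined by a path with open interior.*

*Proof.* Choose $\delta>0$ with $a(1-\delta)>4\theta$. Put $n=\lfloor N^\delta\rfloor$ and $\Lambda=\sum_{n<j\le N}1/j$. Then $z=f\Lambda/4$ converges to a limit larger than $\theta$.

Condition on $\psi_1,\dots,\psi_n$, and let $k=\lceil\epsilon\log N\rceil$. For distinct $u,v\le n$, let $X$ count the paths from $u$ to $v$ with $k$ interior nodes, all open and larger than $n$. Lemma 2 and (5) give
$$EX\ge c_1\,\omega_u\omega_v\,(z/\theta)^k.$$
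Here, requiring the nodes to be distinct costs only a factor $1-O(k^2/n)$.

In $EX^2$, identical paths contribute $EX$. Paths with disjoint interiors contribute at most $(1+O(k^2/n))(EX)^2$.

The union of any other pair has $b\ge1$ interior nodes of degree at least 3. Every connected piece of the intersection, other than $\{u\}$ and $\{v\}$, contains such a node. A piece is specified by its length and its two starting positions, so there are at most $(k+2)^{3b+6}$ overlap schemes.

In each scheme, summing over a node of degree 2 costs $Cf\Lambda\le C$. Summing over a node of higher degree costs $Cn^{-1/2}$. These pairs therefore contribute at most
$$\omega_u\omega_v(1+\omega_u)(1+\omega_v)\,C^k\sum_{b\ge1}(k+2)^{3b+6}n^{-b/2}.$$
Choose $\epsilon$ so that $C^k\le n^{1/4}$. Chebyshev's inequality now gives, for some $c'>0$,
$$P(X=0\mid\psi_1,\dots,\psi_n)\le N^{-c'}(1+1/\omega_u)(1+1/\omega_v).$$
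By (1), $E\omega_u^{-1}\le C\sqrt u$. Hence w.h.p. $\omega_u^{-1}\le N^{2c}$ for all $u\le N^c$. A union bound finishes the proof if $c<\min(\delta,c'/6)$. ∎

### 2.4. Proof of Theorem 1

*Lower bounds.* Suppose the total weight of all walks at level $t$ is $O(N)$ in probability. By Lemma 1(b) and $T/N\to\infty$, w.h.p. some minimum in the window exceeds this level.

On the DSFN, take $t=a/\log N$ with $a<4\theta$, and $n_0=0$. By Lemma 4, w.h.p. $g\le1+\epsilon$. On this event, (7) and Lemma 3 bound the expected total weight by $C\sum_v(1+b_v)=O(N)$.

On the SFN, take $t=1/(2\|B\|)$. The total weight is at most $2N$, and $t\ge N^{-1/4-o(1)}$ by (3).

*Upper bounds.* We apply Lemma 1(c) with $k=\lceil\log_2(2T)\rceil\le N^{o(1)}$.

On the DSFN, take $a>4\theta$ and $U=[1,N^c]$. By Markov's inequality, w.h.p. the event of Lemma 5 has $P_G$-probability at least $1/2$. Lemma 1(a) then allows $\rho=1/2$ at the level $f=a/\log N$. Thus $f_c(N)\le(a+o(1))/\log N$.

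On the SFN, let $U$ be the set of neighbors of node 1. Given $\psi$, its size dominates a binomial variable with $N-1$ trials and success probability $p=\prod_{1<j\le N}(1-\psi_j)$. By (1), $Ep^{-1}=O(\sqrt N)$, so w.h.p. $|U|\ge N^{1/2-o(1)}$.

If node 1 is open, an avalanche from any $u\in U$ refreshes all of $U$. We may thus take $t_0=\sqrt{k/|U|}$ and $\rho=t_0/2$. This gives $f_c(N)\le17t_0\le N^{-1/4+o(1)}$. ∎

## 3. Critical exponent and universality class

As in [10], the avalanche now starts at a uniformly chosen node $r$.

**Theorem 2.** *Fix $\eta>0$. Let $f=f_N$ and $s=s_N\ge(\log N)^3$ satisfy one of the following conditions.*

- *DSFN: $\ \eta\le f\log N\le1/\eta$, $\ s\le N^{1/2-\eta}$ and $f\log s\le2\theta-\eta$.*
- *SFN: $\ f=N^{-1/4+o(1)}$ and $s\le N^{1/4-\eta}$.*

*Put $q=\sigma f$. Then*
$$P_G(S>s)=(1+o(1))\,\frac{2m(m+1)\,q^2}{s\,[\cosh(q\log s)-m\sinh(q\log s)]^2},\tag{8}$$
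*where the error tends to zero in probability over the network.*

The theorem covers both critical points. For $s=N^x$ it gives
$$P_G(S>s)\sim\frac{8m\theta^2}{(m-1)\sinh^2(\theta(1-2x))}\,\frac1{s\log^2N}\qquad\Big(\text{DSFN},\ f=\frac{4\theta}{\log N},\ 0<x<\tfrac12\Big),$$
$$P_G(S>s)\sim\frac{2m(m+1)f^2}s\qquad\big(\text{SFN},\ f=N^{-1/4+o(1)},\ 0<x<\tfrac14\big).$$
In both cases the tail is $s^{-1}$ times a factor that contains no power of $s$. In this sense $\tau=2$.

The proof shows that a large avalanche passes through a single hub of a specific age. Put $\Phi=F(q\log s)$, which lies between 1 and a constant. Fix a large $K$, and set
$$n_*=q^2N/s^2,\qquad n_0=n_*/K,\qquad n=Kn_*.$$
Call a node *old* if it is at most $n_0$, a *hub* if it lies in $\mathcal H=(n_0,n]$, and a *bulk* node otherwise. For large $N$ we have $n_*\ge N^\eta$, and $b_i=s\sqrt{n_*/i}$. Moreover
$$q\log(N/n_0)=2q\log s+o(1),\qquad q\log(N/n)=2q\log s+o(1).$$
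So Lemma 3 applies on $V=(n_0,N]$ to any $\lambda\sim f$. Below, constants $C$ do not depend on $K$, while $C_K$ and the $o(\cdot)$ terms may. Estimates are uniform over hubs.

### 3.1. The cluster of a hub

For a hub $i$, let $O_i$ be the set of nodes reached from $i$ by a nontrivial path whose other nodes are open bulk nodes. Define $J_i$ in the same way with reversed paths. Put $\beta_i=\Phi b_i\chi_i$. We claim that
$$E(|O_i|-\beta_i)^2+E(|J_i|-\beta_i)^2=o(s^2).\tag{9}$$
Reversing all links preserves the law of the network, so it suffices to treat $O_i$.

Let $X_i(\lambda)=\sum_\gamma\lambda^{|\gamma|}$, summed over the nontrivial paths from $i$ whose other nodes are in the bulk. Put $\Lambda=\log(N/n)$.

Fix the number $k$ of interior nodes in (4). The last node $v$ has weight $v^{-1/2}$. Its sum is asymptotic to $2\sqrt N$ and is concentrated on $v>N/\Lambda$. The interior nodes have weights $1/v$, and restricting them to be distinct and below $N/\Lambda$ changes their sum by $o(\Lambda^k)$.

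For $\lambda\sim f$, these paths therefore contribute $(1+o(1))\,mb_i\,w_k(q\Lambda/2)^k/k!$. The proof of Lemma 3 gives a geometric bound in $k$. By (5) and Lemma 2,
$$EX_i(\lambda)\sim m\Phi b_i,\qquad E[\chi_iX_i(\lambda)]\sim m(m+1)\Phi b_i.\tag{10}$$

Any two nodes of $O_i$ are reached by an open tree with at most one branch point. Pairs of paths that meet only at $i$ contribute at most $(1+o(1))m(m+1)\Phi^2b_i^2$ to $E|O_i|^2$, by the same calculation with $a_i=2$. By Lemma 3, all other trees contribute at most
$$C\sum_{x>n}\frac q{\sqrt{ix}}(1+b_x)^2\le C_K(s+qs^2)=o(s^2).$$

Conversely, $|O_i|$ is at least the number of open paths, minus the number of those whose endpoint is also reached by a different open path. A path of the latter kind has an open bypass. This gives a diagram with a line $i\to x$, two lines $x\to y$, and a free line from $y$. The first and last lines may be trivial. It has one fewer open node than links, so its expected count, with the factor $\chi_i$, is at most
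$$\frac Cf\Big(\frac1i+\sum_{x>n}\frac q{x\sqrt{ix}}\Big)\sum_{y>n}\frac{q^2(1+b_y)}y\le\frac{C_K(\log N+s)}i=o(s).$$
Together with (10), this yields $E[\beta_i|O_i|]\ge m(m+1)\Phi^2b_i^2-o(s^2)$. Since $E\beta_i^2\sim m(m+1)\Phi^2b_i^2$, expanding the square proves (9).

For $1/2\le c\le1$, define $\Sigma(c)=N^{-1}\sum_{i\in\mathcal H}\beta_i\mathbf 1\{\beta_i>cs\}$. Its terms are independent, and $\beta_i/s=\Phi\chi_i\sqrt{n_*/i}$. By the law of large numbers, with $L^1$ error $o(1)$,
$$\frac s{q^2}\Sigma(c)\simeq\int_{1/K}^KE\Big[\frac{\Phi\chi}{\sqrt x};\ \frac{\Phi\chi}{\sqrt x}>c\Big]dx=\frac{2m(m+1)\Phi^2}c+O(K^{-1/2}).\tag{11}$$

We will also use the following substitution. Suppose that $E|U_i-\beta_i|=o(s)$ and that $(U_i'-\beta_i)/s\to0$ in probability. The variables $\beta_i/s$ are uniformly integrable and have continuous limit laws. Since $|\mathcal H|s/N\le Kq^2/s$, it follows that
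$$E\Big|\frac1N\sum_{i\in\mathcal H}U_i\mathbf 1\{U_i'>cs\}-\Sigma(c)\Big|=o(q^2/s).\tag{12}$$
The same holds if the hypotheses and conclusion are restricted to an event of high probability.

### 3.2. Lower bound

Let $\Omega=\sum|J_i\cap J_j|$, summed over pairs of distinct open hubs. A node in $J_i\cap J_j$ is the root of an open tree that branches at a bulk node $x$ and ends at $i$ and $j$. Lemma 3 gives
$$\frac{E\Omega}{fN}\le\frac CN\sum_{x>n}(1+b_x)\frac{q^2n}x\le\frac{C_Kq^4(\log N+s)}{s^2}=o(q^2/s).\tag{13}$$

Suppose $r\in J_i$ for an open hub $i$ with $|O_i|>s$. Then Lemma 1(a) gives $S>s$. Membership in $J_i$ requires $r$ to be open, whereas the set reached from $r$ does not depend on the state of $r$. Hence
$$P_G(S>s)\ge\frac1{fN}E_G\Big|\bigcup_{i\text{ open},\,|O_i|>s}J_i\Big|\ge\frac1N\sum_{i\in\mathcal H}E_G\big[|J_i|;\,|O_i|>s\big]-\frac{E_G\Omega}{fN}.$$
By (9), (12) and (13), the right side is $\Sigma(1)$ with $L^1$ error $o(q^2/s)$. Letting $N\to\infty$ and then $K\to\infty$ in (11) proves the lower bound in (8).

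### 3.3. Avalanches confined to the bulk

For the upper bound we replace the avalanche by the branching process, using Lemma 1(b). We work on an event $\mathcal G$ of high probability on which $g\le1+o(1)$, with a deterministic error.

On the DSFN this event is supplied by Lemma 4. On the SFN we let $\mathcal G$ be the event that
$$t\|B_V\|\le\delta_N=N^{o(1)}\sqrt{ts}\qquad\text{and}\qquad\sum_v(1+\deg v)^2\le N\log^2N.$$
It has high probability by (3) and the degree moments. Here $\delta_N\to0$, and $g\le(1-\delta_N)^{-1}$.

Let $S_0$ count the particles whose entire ancestral line, including the particle itself, lies in the bulk. We show that, for fixed $\epsilon>0$,
$$E[P_G(S_0>\epsilon s);\mathcal G]\le\big(C\epsilon^{-2}K^{-1/2}+o(1)\big)\,q^2/s.\tag{14}$$
We use the following identity. If a Poisson branching process started at $r$ has mean occupation numbers $R_{ru}$, its occupation numbers $Z_u$ satisfy
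$$E\,Z_uZ_v=\sum_xR_{rx}R_{xu}R_{xv}.\tag{15}$$
It follows by conditioning on the first generation and iterating.

*The SFN.* Restrict $B$ to the bulk. Put $d=B\mathbf 1$ and $y=\sum_{\ell\ge0}(tB)^\ell td$, so that $1+y_r$ is the mean of $S_0$ from $r$. Since $B$ is symmetric, (15) gives
$$\sum_{r>n}E_G\big[(S_0-1)(S_0-2)\mid r\big]=3\|y\|_2^2+\|y\|_3^3.$$
On $\mathcal G$ we have $\|y\|_2^2/N\le4t^2\log^2N=o(q^2s)$. Also,
$$\frac{\|y-td\|_3^3}N\le\frac{(2\delta_Nt\|d\|_2)^3}N\le N^{o(1)}\,t^2s\,(t^4N)^{1/2}(ts)^{1/2}=o(q^2s).$$
Finally, the degree moments give $E\|td\|_3^3/N\le Cq^3\sqrt{N/n}=Cq^2s/\sqrt K$. Markov's inequality proves (14).

*The DSFN.* Label each particle counted in $S_0$ by its ancestral walk with the pauses deleted. The possible labels form a tree. Put $\bar t=t/(1-t)$. On this tree, $R_{\gamma\gamma'}=(1-t)^{-1}\bar t^{|\gamma'|-|\gamma|}$ if $\gamma'$ extends $\gamma$, and it is zero otherwise. By (15),
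$$E_GZ_\gamma Z_{\gamma'}\le C\,\bar t^{\,|\gamma\cup\gamma'|},$$
where $|\gamma\cup\gamma'|$ counts the edges of the union in the tree of labels.

Say that a *collision* occurs if two different occupied labels end at the same node. Order the labels by length and take the first collision. It consists of a possibly trivial path $r\to x$, followed by either a cycle at $x$ or two lines from $x$ to one node. By Lemma 3, the probability of a collision is at most
$$\frac CN\sum_{x>n}(1+b_x)\frac{q+q^2\log N}x\le\frac{C(\log N+s)}N=o(q^2/s).$$
Without a collision, any two occupied labels form a tree in the network with three possibly trivial legs. Therefore
$$E[S_0^2;\text{no collision}]\le\frac CN\sum_{x>n}(1+b_x)^3\le C\big(1+q^2s/\sqrt K\big).$$
Since $q^2s\to\infty$ on the DSFN, (14) follows.

### 3.4. Upper bound

The origin lies outside the bulk with probability at most $n/N=o(q^2/s)$. For an origin in the bulk, call a particle an *entrant* if it lies outside the bulk and all its ancestors lie inside.

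The mean number of entrants at $j$ is $\alpha_j/N$. Here $\alpha_j$ is the total weight of the nontrivial walks that end at $j$ and otherwise stay in the bulk. We need three estimates.

*Old entrants are rare.* By (7) and Lemma 3, $E[\alpha_j;\mathcal G]\le Cb_j$. The probability of $\mathcal G$ together with an old entrant is therefore at most
$$\frac CN\sum_{j\le n_0}b_j\le\frac{Cq^2}{s\sqrt K}.$$

*Two entrants at hubs are rare.* For a hub $i$ we have $\alpha_i\ge E_G|J_i|$. By (7) and (10), $E[\alpha_i;\mathcal G]\le(1+o(1))m\Phi b_i$. By (9), $E[|J_i|;\mathcal G]\sim m\Phi b_i$. Consequently
$$E[\alpha_i-E_G|J_i|;\mathcal G]=o(s),\qquad E[|\alpha_i-\beta_i|;\mathcal G]=o(s).\tag{16}$$
Let $M$ count the entrants at hubs. The branching process dominates percolation, so $P_G(M\ge1)\ge(fN)^{-1}E_G|\bigcup_{i\text{ open}}J_i|$. Thus
$$P_G(M\ge2)\le E_GM-P_G(M\ge1)\le\frac1N\sum_{i\in\mathcal H}(\alpha_i-E_G|J_i|)+\frac{E_G\Omega}{fN}.$$
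By (13) and (16), the mean of this on $\mathcal G$ is $o(q^2/s)$.

*The progeny of a hub is close to $\beta_i$.* Let $Y_i$ be the total size of the branching process started at $i$. Let $Y_i^0$ count the descendants whose lines stay in the bulk after leaving $i$.

We can couple so that $Y_i^0\ge|O_i|$. By (7) and (10), $E[Y_i^0;\mathcal G]\le(1+o(1))m\Phi b_i$. In view of (9), $(Y_i^0-\beta_i)/s\to0$ in probability.

Moreover, $Y_i=1+Y_i^0$ unless some descendant is born outside the bulk. On $\mathcal G$, the first such births at $i$ itself have mean at most $g-1=o(1)$. Those at other nodes have mean at most $\sum_{j\le n}Cq/\sqrt{ij}\le CKq=o(1)$. Hence $(Y_i-\beta_i)/s\to0$ in probability.

Now suppose that the origin is in the bulk, there is no old entrant, $M\le1$, and $S_0\le\epsilon s$. The total size can exceed $s$ only if an entrant at a hub has progeny larger than $(1-\epsilon)s$. By the branching property, this has probability at most
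$$\frac1N\sum_{i\in\mathcal H}\alpha_i\,P_G\big(Y_i>(1-\epsilon)s\big).$$
By (12) and (16), this equals $\Sigma(1-\epsilon)$ with $L^1$ error $o(q^2/s)$ on $\mathcal G$. Adding the discarded events, including (14), we obtain
$$E\big[(P_G(S>s)-\Sigma(1-\epsilon))_+;\mathcal G\big]\le\big(C\epsilon^{-2}K^{-1/2}+o(1)\big)\,q^2/s.$$
Apply (11) and Markov's inequality. Letting $N\to\infty$, then $K\to\infty$, and finally $\epsilon\to0$ proves the upper bound in (8). This completes the proof of Theorem 2. ∎

## 4. Conclusion

On the directed Barabási-Albert network, the critical fitness is asymptotic to $2\log\frac{m+1}{m-1}/\log N$. This proves the logarithmic law reported in [10] and identifies its constant. On the undirected network, a hub and its neighbors can reactivate one another, and the critical fitness falls to $N^{-1/4+o(1)}$.

Both networks have avalanche exponent $\tau=2$, with the tail given by (8). The correction factor in (8) tends to one on the SFN. On the critical DSFN it is a nontrivial function of $\log s/\log N$. The two models thus share $\tau$, but not their finite-size scaling.

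On the DSFN, the logarithmic slope of the formula (8) corresponds to an effective exponent of at most $2-mf$. This suggests why a fit at moderate $N$ can give a value below 2. It is only an interpretation, because the sizes $s<100$ fitted in [10] lie outside the range of Theorem 2. The distribution beyond that range, and the first-return exponents measured in [10], are not determined here.
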